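\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{\sc Step}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title[Degree sequences in zero entropy]{Non-recurrent degree sequences and transcendental degree growth for birational maps of zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the degree sequences of a birational map of zero entropy need not satisfy a linear recurrence on any birational model. For an explicit Cremona transformation in dimension four, the second degrees of the iterates have a term of order $n^{3/2}$. For another one in dimension eight, the fourth degrees are asymptotic to a transcendental multiple of $n^6$. Both statements hold for every model and every polarization.
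\end{abstract}

\maketitle

\section{Introduction}

\noindent
In 1999, Bellon and Viallet \cite{BV99} conjectured that the degrees of the iterates of a birational map satisfy a linear recurrence with constant coefficients.
For surfaces, Diller and Favre \cite{DF01} obtained such a recurrence by constructing algebraically stable models.
In higher dimension, Hasselblatt and Propp \cite{HP07} found monomial counterexamples (see also \cite{BK08}), and even the exponential growth rate of the degrees can be transcendental \cite{BDJ20, BDJK24}.
For the parallel questions about degrees and stable models in higher codimension, see \cite{FW12, Lin12, LW14}.

As far as we know, all counterexamples found so far have positive entropy, and the results on maps of zero entropy point towards regular behavior.
The degree sequences of an automorphism of zero entropy are quasi-polynomials, since its action on cohomology is quasi-unipotent.
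The non-regular examples of Urech \cite{Ure18} and D\'eserti \cite{Des18} grow like integral powers of $n$.
Recently, Hu \cite{Hu26} proved that every degree sequence of a map of zero entropy is bounded by a polynomial, which answers a part of \cite[Question~3.2]{Can18}.
This leaves the question whether such sequences are eventually quasi-polynomial, at least on a well-chosen model.
We answer it in the negative.

We work over $\bC$.
Let $X$ be a projective variety of dimension $d$, let $H$ be a nef and big $\bR$-Cartier divisor on $X$, and let $f$ be a birational self-map of $X$.
The {\it $k$-th degree} of $f$ is
\[
\deg_k(f;H) \coloneqq p_2^*H^k\cdot p_1^*H^{d-k},
\]
where $p_1,p_2$ are the two projections from the graph of $f$.
We say that $f$ has {\it zero entropy} if $\deg_1(f^n;H)^{1/n}\to 1$. This does not depend on $H$ or on the birational model (cf.~\cite{Dan20}).
A {\it model} of a variety is a projective variety with a fixed birational map to it.
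Thus a statement about all models covers all birational conjugates of $f$.

\begin{theorem}\label{thm-A}
The birational self-map of $\bA^4$ given by
\[
f(u,v,y_1,y_2)=\Big(u+1,\ v+1,\ \frac{u}{v}\,y_1,\ \frac{u^2-u+v}{u}\,y_2\Big)
\]
has zero entropy.
Let $X$ be any model of $\bA^4$, and $H$ any nef and big $\bR$-Cartier divisor on $X$.
\begin{enumerate}
\item There is a constant $\nu(H)>0$ such that
\[
\deg_2(f^n;H)=\nu(H)^2\Big(2n^2-\frac23\,n^{3/2}\Big)+O(n).
\]
\item For every $m\ge1$, the sequence $(\deg_2(f^{mn};H))_{n\ge 1}$ satisfies no linear recurrence with constant coefficients.
In particular, no iterate of $f$ is $2$-stable on any smooth model.
\end{enumerate}
\end{theorem}

The constant $\nu(H)$ is the volume of $H$ on a general fiber of the rational map $(u,v)$; see \S\ref{subsec-skew}.
A map $f$ is called {\it $k$-stable} on a smooth model $X$ if $(f^n)^*=(f^*)^n$ on $H^{k,k}(X)$ for all $n\ge1$.

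\begin{remark}
(1) Taking products with the identity, we obtain maps of zero entropy with a non-recurrent $k$-th degree sequence for all $d\ge4$ and all $2\le k\le d-2$; see Remark~\ref{rmk-product}.
Four is the least dimension in which this range is non-empty.

(2) We prove nothing about the cases $k=1$ and $k=d-1$, which are exchanged by $f\mapsto f^{-1}$.
Also, the leading exponents in our examples are integers, so they do not decide whether this is always so in zero entropy.
\end{remark}

In Theorem~\ref{thm-A} the irregularity appears in the second term.
It can also appear in the leading term.
For an automorphism of zero entropy and a Cartier divisor $H$, the leading coefficient of a degree sequence is rational.
The following result may be viewed as a zero entropy counterpart of the transcendence theorems in \cite{BDJ20, BDJK24}.
A similar phenomenon for the growth of nilpotent groups was discovered by Stoll \cite{Sto96}.

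\begin{theorem}\label{thm-B}
Let $h$ be the birational self-map of $\bA^8$ sending $(x_1,x_2,q_1,q_2,y_1,y_2,y_3,y_4)$ to
\[
\Big(q_1x_1,\ q_2x_2,\ q_1,\ q_2,\ (1+x_1)y_1,\ (1+x_2)y_2,\ (1+x_1x_2)y_3,\ \frac{x_1}{x_2}\,y_4\Big).
\]
Then $h$ has zero entropy.
For every nef and big Cartier divisor $H$ on every model of $\bA^8$, there is a positive integer $\nu(H)$ such that
\[
\deg_4(h^n;H)=\nu(H)^2\,\frac{12+33\log 3}{320}\,n^6+O(n^5).
\]
In particular, the limit of $\deg_4(h^n;H)/n^6$ is always transcendental.
\end{theorem}

Both maps are skew products which multiply the fiber coordinates by functions on the base, as in the examples of \cite{Ure18, Des18}.
To control all polarizations at once, we show in Proposition~\ref{prop-comparison} that the middle degree of such a map is governed, up to a smaller error, by the degree of a single rational map from the base to a torus.
This rests on the mixed Hodge index theorem, through a Ptolemy inequality which Hu \cite{Hu26} used to estimate degree sequences.
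In Theorem~\ref{thm-A}, the degree of that rational map counts the pairs of integers whose difference is a square.
In Theorem~\ref{thm-B}, it is a lattice sum of the absolute value of an indefinite quadratic form.

Section~\ref{sec-prelim} contains the intersection theory that we need and the proof of Proposition~\ref{prop-comparison}.
Theorem~\ref{thm-A} is proved in Section~\ref{sec-A}, and Theorem~\ref{thm-B} in Section~\ref{sec-B}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Nef classes on birational models}\label{subsec-nef}

Let $X$ be a variety of dimension $d$.
By a {\it nef class over $X$} we mean the numerical class of a nef $\bR$-Cartier divisor on some model of $X$, identified with its pullbacks to higher models.
Finitely many such classes live on a common smooth model, where we compute their intersection numbers.
Nef classes can be pulled back by dominant rational maps, after resolving the indeterminacy.
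This pullback is functorial, and it preserves intersection numbers if the map is birational.
In this notation,
\[
\deg_k(f^n;H)=((f^n)^*H)^k\cdot H^{d-k}.
\]

We write $D\preceq D'$ if $D'-D$ is pseudo-effective on a common model.
This relation is preserved by dominant pullback.
An intersection number of nef classes is non-negative, and it does not decrease when a factor $D$ is replaced by a nef class $D'\succeq D$.
If $D$ and $D'$ are nef and big, then $c^{-1}D\preceq D'\preceq cD$ for some $c\ge1$.

For a non-zero rational function $\varphi$ on $X$, let $[\varphi]$ be the nef class $\varphi^*\mathcal O_{\bP^1}(1)$.
It is represented by the polar divisor of $\varphi$ on any smooth model on which $\varphi$ is a morphism to $\bP^1$.
Hence, for non-constant $\varphi$ and $\psi$,
\begin{equation}\label{eq-pencil}
[\varphi]^2=0,\qquad [\varphi^{-1}]=[1+\varphi]=[\varphi],\qquad [\varphi\psi]\preceq[\varphi]+[\psi].
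\end{equation}
The number $[\varphi_1]\cdots[\varphi_d]$ is the degree of the rational map $(\varphi_1,\dots,\varphi_d)\colon X\dashrightarrow(\bP^1)^d$, and it is zero if this map is not dominant.

\subsection{Hodge index theorem and the Ptolemy inequality}

Suppose that $d\ge2$, and let $\Theta$ be a product of $d-2$ nef classes on a model of $X$.
Then the form $(D,D')\mapsto D\cdot D'\cdot\Theta$ on the real N\'eron--Severi space of that model has at most one positive eigenvalue.
For ample classes this is the mixed Hodge index theorem (see e.g.\ \cite[Proposition~2.9]{Hu20}), and the nef case follows by continuity.
We need the following consequence.
Its statement and proof are taken from \cite[\S2.2]{Hu26}, where it is attributed to joint work of Hu and Jiang.

\begin{lemma}\label{lem-Ptolemy}
Let $D_1,\dots,D_4$ be nef classes over $X$, and put $m_{ij}=D_i\cdot D_j\cdot\Theta$. Then
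\[
\big|\sqrt{m_{12}m_{34}}-\sqrt{m_{14}m_{23}}\,\big|\le\sqrt{m_{13}m_{24}}.
\]
\end{lemma}

\begin{proof}
Let $M$ be the matrix $(m_{ij})$ with its diagonal replaced by zero.
Since $m_{ii}\ge0$, the matrix $M$ still has at most one positive eigenvalue.
Its trace is zero, so it is either singular or of signature $(1,3)$.
Thus $\det M\le0$.
Denote the three square roots in the statement by $p,q,r$, in this order.
Then $\det M=(r^2-(p+q)^2)(r^2-(p-q)^2)$, and therefore $r^2\ge(p-q)^2$.
\end{proof}

\subsection{The middle degree of a skew product}\label{subsec-skew}

Let $S$ be a smooth projective variety of dimension $b\ge1$, let $g$ be a birational self-map of $S$, and let $a_1,\dots,a_b$ be non-zero rational functions on $S$.
Consider the birational self-map
\[
f(s,y_1,\dots,y_b)=\big(g(s),\,a_1(s)y_1,\dots,a_b(s)y_b\big)
\]
of $X=S\times(\bP^1)^b$.
Its $n$-th iterate covers $g^n$ and multiplies $y_i$ by
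\[
a_{i,n}\coloneqq\prod_{j=0}^{n-1}a_i\circ g^j.
\]
Fix an ample class $A$ on $S$.
Define nef classes over $S$ by
\[
A_n\coloneqq(g^n)^*A,\qquad B_n\coloneqq\sum_{i=1}^b[a_{i,n}],\qquad L_n\coloneqq A+A_n+B_n,
\]
and put
\[
N(n)\coloneqq\big([a_{1,n}]\cdots[a_{b,n}]\big)_S,\qquad E(n)\coloneqq\big((A+A_n)\cdot L_n^{b-1}\big)_S.
\]
We use the same letter for a class over $S$ and for its pullback to $X$.
The subscript $S$ indicates an intersection number computed over $S$.

For a nef class $D$ over $X$, choose a model on which $D$ is defined and which maps to $S$.
Let $F$ be a general fiber, and set $\nu(D)\coloneqq D^b\cdot F$.
By the projection formula,
\begin{equation}\label{eq-projection}
D^b\cdot M_1\cdots M_b=\nu(D)\,(M_1\cdots M_b)_S
\end{equation}
for all nef classes $M_i$ over $S$.
In particular, $\nu(D)>0$ if $D$ is big, and $\nu(f^*D)=\nu(D)$.
If $D$ is the class of a Cartier divisor, then $\nu(D)$ is an integer.

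\begin{proposition}\label{prop-comparison}
Let $H$ be a nef and big class over $X$.
\begin{enumerate}
\item We have $\deg_1(f^n;H)=O\big((A^{b-1}\cdot L_n)_S\big)$ and $\deg_{b\pm1}(f^n;H)=O(E(n))$.
\item If $E(n)=o(N(n))$, then $\deg_b(f^n;H)=\nu(H)^2N(n)+O(E(n))$.
\end{enumerate}
\end{proposition}

\begin{proof}
We abbreviate $N=N(n)$ and $E=E(n)$.
All implied constants are independent of $n$.
Set
\[
Y\coloneqq\sum_i[y_i],\qquad Y_n\coloneqq\sum_i[a_{i,n}y_i],\qquad G\coloneqq A+Y,\qquad G_n\coloneqq A_n+Y_n,
\]
and $H_n\coloneqq(f^n)^*H$.
The class $G$ is ample, and $G_n=(f^n)^*G$.
Choose $c\ge1$ with $c^{-1}G\preceq H\preceq cG$.
Then also $c^{-1}G_n\preceq H_n\preceq cG_n$ for every $n$.
We argue in three steps.

\begin{step}\label{step-1}
We first bound the error terms.
To treat the times $0$ and $n$ together, let $(A',Y',G')$ be one of the triples $(A,Y,G)$ and $(A_n,Y_n,G_n)$, and let $(A'',Y'',G'')$ be the other one.
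By \eqref{eq-pencil}, each of the three classes $Y$, $Y_n$, $B_n$ is bounded by the sum of the other two.
Hence
\begin{equation}\label{eq-order}
G''\preceq L_n+G'\qquad\text{and}\qquad B_n\preceq G''+G'.
\end{equation}

The class $Y'$ is a sum of $b$ classes of square zero, so $(Y')^{b+1}=0$.
Moreover, $\nu(Y')=\nu(G')=b!$, and any product of more than $b$ classes coming from $S$ vanishes.
For $0\le k\le b-1$, using \eqref{eq-projection} and $A'\preceq L_n$, we obtain
\begin{equation}\label{eq-error}
(G')^{2b-k}\cdot L_n^k=\binom{2b-k}{b}\,b!\,\big((A')^{b-k}\cdot L_n^k\big)_S=O(E).
\end{equation}
Together with \eqref{eq-order}, this gives $(G')^{b+1}\cdot(G'')^{b-1}=O(E)$. That is,
\begin{equation}\label{eq-neighbors}
G^{b+1}\cdot G_n^{b-1}=O(E)\qquad\text{and}\qquad G^{b-1}\cdot G_n^{b+1}=O(E).
\end{equation}
In the same way, $G_n\cdot G^{2b-1}\le(L_n+G)\cdot G^{2b-1}=O((A^{b-1}\cdot L_n)_S)$.
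Since $H\preceq cG$ and $H_n\preceq cG_n$, the assertion (1) follows.
\end{step}

\begin{step}\label{step-2}
Let $D$ be a nef class with $D\preceq cG'$.
We claim that
\begin{equation}\label{eq-one-sided}
D^b\cdot(G'')^b=b!\,\nu(D)N+O(E),
\end{equation}
with an implied constant depending only on $b$ and $c$.

Note that $\nu(D)\le c^b\,b!$ and $(B_n^b)_S=b!\,N$.
Since $L_n-B_n=A+A_n$, we also have $0\le(L_n^b)_S-(B_n^b)_S\le bE$.
By \eqref{eq-order} and \eqref{eq-error},
\[
D^b\cdot(G'')^b\le D^b\cdot(L_n+G')^b=D^b\cdot L_n^b+O(E)=b!\,\nu(D)N+O(E).
\]
For the opposite inequality, \eqref{eq-order} gives
\begin{align*}
b!\,\nu(D)N=D^b\cdot B_n^b&\le D^b\cdot(G''+G')^b\\
&\le D^b\cdot(G'')^b+b\,D^b\cdot G'\cdot(G''+G')^{b-1}\\
&\le D^b\cdot(G'')^b+b\,c^b\,(G')^{b+1}\cdot(L_n+2G')^{b-1}.
\end{align*}
The last term is $O(E)$ by \eqref{eq-error}.
This proves the claim.
\end{step}

\begin{step}\label{step-3}
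Assume now that $E=o(N)$.
We change both polarizations at once by a discrete version of the argument in \cite[\S2.3]{Hu26}.
For $0\le i,j\le b$, put
\[
\phi(i,j)\coloneqq G^{b-i}\cdot H^i\cdot G_n^{b-j}\cdot H_n^j.
\]
Thus $\phi(b,b)=\deg_b(f^n;H)$.
We apply \eqref{eq-one-sided} to $D=G$ and $D=H$ with $G'=G$, and to $D=H_n$ with $G'=G_n$. This yields
\begin{equation}\label{eq-corners}
\begin{gathered}
\phi(0,0)=(b!)^2N+O(E),\\
\phi(b,0)=b!\,\nu(H)N+O(E),\qquad \phi(0,b)=b!\,\nu(H)N+O(E).
\end{gathered}
\end{equation}
In particular, $\phi(i,j)\ge c^{-2b}\phi(0,0)\ge c^{-2b}N/2$ for all $i,j$ and all large $n$.

For $0\le i,j\le b-1$, apply Lemma~\ref{lem-Ptolemy} to
\[
(D_1,D_2,D_3,D_4)=(G,G_n,H,H_n),\qquad \Theta=G^{b-1-i}\cdot H^i\cdot G_n^{b-1-j}\cdot H_n^j.
\]
Here $m_{13}$ and $m_{24}$ are $O(E)$ by \eqref{eq-neighbors}.
Therefore,
\[
\sqrt{\phi(i,j)\,\phi(i+1,j+1)}-\sqrt{\phi(i,j+1)\,\phi(i+1,j)}=O(E).
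\]
The lower bound for $\phi$ turns this into
\[
\frac{\phi(i,j)\,\phi(i+1,j+1)}{\phi(i,j+1)\,\phi(i+1,j)}=1+O(E/N).
\]
The product of these $b^2$ quotients telescopes, and we get
\[
\frac{\phi(0,0)\,\phi(b,b)}{\phi(0,b)\,\phi(b,0)}=1+O(E/N).
\]
Substituting \eqref{eq-corners}, we conclude that $\phi(b,b)=\nu(H)^2N\,(1+O(E/N))$.
\end{step}

This is the assertion (2).
\end{proof}

\subsection{Bernstein's theorem}

For $w\in\bZ^b$, let $\chi^w$ be the corresponding character of $(\bC^*)^b$.
Given a linear form $\xi\colon\bZ^b\to\bZ$, the {\it $\xi$-initial form} of a Laurent polynomial is the sum of those terms whose exponents minimize $\xi$.
The mixed volume $\operatorname{MV}$ of $b$ polytopes in $\bR^b$ is additive in each argument with respect to Minkowski sums.
We normalize it by
\[
\operatorname{MV}([0,w_1],\dots,[0,w_b])=|\det(w_1,\dots,w_b)|.
\]

\begin{theorem}[{\cite{Ber75}}]\label{thm-Bernstein}
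Let $F_1,\dots,F_b$ be Laurent polynomials on $(\bC^*)^b$.
Suppose that for every non-zero $\xi$, their $\xi$-initial forms have no common zero in $(\bC^*)^b$.
Then $F_1,\dots,F_b$ have finitely many common zeros in $(\bC^*)^b$.
Their number, counted with multiplicity, is the mixed volume of the Newton polytopes of the $F_i$.
\end{theorem}

\section{Proof of Theorem~\ref{thm-A}}\label{sec-A}

\noindent
In the setting of \S\ref{subsec-skew}, take $b=2$ and $S=\bP^2$, with affine coordinates $(u,v)$ and $g(u,v)=(u+1,v+1)$.
The next lemma shows that $N(n)$ detects the integral points of an arbitrary plane curve.

\begin{lemma}\label{lem-count}
Let $P\in\bC[u,v]$ have degree $e\ge2$, and let $a_1=u/v$ and $a_2=P/u$.
Put $I_n=\{0,\dots,n-1\}$.
Then
\[
N(n)=en^2-\#\big\{(i,j)\in I_n^2 : P(l-i,\,l-j)=0\text{ for some }l\in I_n\big\}.
\]
\end{lemma}

\begin{proof}
We have $a_{1,n}=U/V$ and $a_{2,n}=Q/U$, where
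\[
U=\prod_{i\in I_n}(u+i),\qquad V=\prod_{j\in I_n}(v+j),\qquad Q=\prod_{l\in I_n}P(u+l,v+l).
\]
For general $t\in\bC^*$, let $\Gamma\subset\bP^2$ be the closure of the curve $U=tV$.
It is the closure of a general fiber of $a_{1,n}$.
So $N(n)$ is the number of poles of $Q/U$ on the normalization of $\Gamma$, counted with multiplicity.

The top homogeneous part of $U-tV$ is $u^n-tv^n$.
Hence $\Gamma$ meets the line at infinity transversally in $n$ smooth points, and $u$ has a simple pole at each of them.
As $t$ is general, the top homogeneous part of $P$ does not vanish at these points.
Thus $Q/U$ has a pole of order $en-n$ at each of them, and they contribute $(e-1)n^2$ in total.

In the affine plane, a pole can occur only where $U=0$, and then $V=0$ as well.
These are the $n^2$ points $(-i,-j)$ with $i,j\in I_n$.
Since $V$ has simple roots, $\Gamma$ is smooth at $(-i,-j)$ with local parameter $u+i$.
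So $U$ has a simple zero there.
Consequently, $Q/U$ has a simple pole at $(-i,-j)$ if $Q(-i,-j)\ne0$, and it is regular there otherwise.
The lemma follows, because $Q(-i,-j)=\prod_{l\in I_n}P(l-i,l-j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
The map $f$ is the skew product of Lemma~\ref{lem-count} with $P=u^2-u+v$.
Let $A$ be the class of a line, so that $A_n=A$.
By \eqref{eq-pencil}, we have $(A\cdot[a_{1,n}])_S\le n$ and $(A\cdot[a_{2,n}])_S\le2n$.
Hence
\[
E(n)=2(A\cdot L_n)_S=O(n).
\]
Proposition~\ref{prop-comparison}(1) shows that $\deg_1(f^n;H)$ and $\deg_3(f^n;H)$ are $O(n)$.
In particular, $f$ has zero entropy.

Next, we have
\[
P(l-i,\,l-j)=(l-i)^2-(j-i).
\]
If this vanishes for some $l\in I_n$, then $j-i$ is a perfect square.
Conversely, if $i,j\in I_n$ and $j-i=r^2$ for an integer $r\ge0$, then it vanishes for $l=i+r$.
This $l$ lies between $i$ and $j$, and hence in $I_n$.
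By Lemma~\ref{lem-count},
\[
N(n)=2n^2-\sum_{0\le r<\sqrt n}(n-r^2)=2n^2-\frac23\,n^{3/2}+O(n).
\]
The assertion (1) now follows from Proposition~\ref{prop-comparison}(2).

Suppose that $(\deg_2(f^{mn};H))_n$ satisfies a linear recurrence.
Then so does the sequence
\[
s_n\coloneqq2\nu(H)^2m^2n^2-\deg_2(f^{mn};H),
\]
and hence $R(t)=\sum_n s_nt^n$ is a rational function.
On the other hand, $s_n\sim\beta n^{3/2}$ for some $\beta>0$ by (1).
It follows that $(1-t)^{5/2}R(t)$ tends to a finite non-zero limit as $t\to1^-$, which is impossible for a rational function.

Finally, suppose that $f^m$ is $2$-stable on a smooth model, and let $H$ be ample on this model.
Then $\deg_2(f^{mn};H)=T^n(H^2)\cdot H^2$, where $T$ is the operator $(f^m)^*$ on $H^{2,2}$.
This sequence satisfies a linear recurrence by the Cayley--Hamilton theorem, a contradiction.
So the assertion (2) holds.
\end{proof}

\begin{remark}\label{rmk-product}
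Let $d\ge4$, and let $\widetilde H$ be the sum of the pullbacks of $H$ and of a hyperplane to $X\times\bP^{d-4}$.
Then
\[
\deg_k\big((f\times\mathrm{id})^n;\widetilde H\big)=\sum_{j=0}^4\binom kj\binom{d-k}{4-j}\deg_j(f^n;H).
\]
The terms with $j\ne2$ are $O(n)$, and the coefficient of the term $j=2$ is positive when $2\le k\le d-2$.
For these $k$, the left side is $\alpha n^2-\beta n^{3/2}+O(n)$ with $\alpha,\beta>0$.
As above, it satisfies no linear recurrence.
\end{remark}

\section{Proof of Theorem~\ref{thm-B}}\label{sec-B}

\noindent
We now take $b=4$ and $S=(\bP^1)^4$, with coordinates $(x_1,x_2,q_1,q_2)$ and
\[
g(x_1,x_2,q_1,q_2)=(q_1x_1,\,q_2x_2,\,q_1,\,q_2).
\]
The map $h$ is the skew product defined by
\[
a_1=1+x_1,\qquad a_2=1+x_2,\qquad a_3=1+x_1x_2,\qquad a_4=x_1/x_2.
\]
Put $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(1,1)$ and $v_4=(1,-1)$.
For $1\le i\le3$ and $j\in I_n=\{0,\dots,n-1\}$, define vectors in $\bZ^4$ by
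\[
w_{ij}\coloneqq(v_i,\,jv_i),\qquad w_4\coloneqq\Big(nv_4,\ \frac{n(n-1)}2\,v_4\Big).
\]
With this notation,
\[
a_{i,n}=\prod_{j\in I_n}(1+\chi^{w_{ij}})\quad(1\le i\le3),\qquad a_{4,n}=\chi^{w_4}.
\]

\begin{lemma}\label{lem-sum}
Let $\Delta(z_1,z_2,z_3)\coloneqq z_3(z_1+z_2)-2z_1z_2$ and $\tau\coloneqq(n-1)/2$. Then
\[
N(n)=n\sum_{j_1,j_2,j_3\in I_n}\big|\Delta(j_1-\tau,\,j_2-\tau,\,j_3-\tau)\big|.
\]
\end{lemma}

\begin{proof}
The number $N(n)$ counts the common zeros in $(\bC^*)^4$ of the Laurent polynomials $F_i=a_{i,n}-t_i$, for general $t=(t_1,\dots,t_4)$.
The Newton polytope of $F_i$ is $\sum_{j\in I_n}[0,w_{ij}]$ if $i\le3$, and $[0,w_4]$ if $i=4$.

We check the hypothesis of Theorem~\ref{thm-Bernstein}.
The initial forms depend only on the signs of $\xi$ on the vectors $w_{ij}$ and $w_4$, so there are finitely many cases.
It thus suffices to fix $\xi\ne0$ and to treat a general $t$.
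If $\xi(w_4)\ne0$, then the initial form of $F_4$ is a monomial and has no zero.
So assume that $\xi(w_4)=0$.
Put
\[
\psi_i\coloneqq\prod_{j\,:\,\xi(w_{ij})=0}(1+\chi^{w_{ij}})\quad(1\le i\le3),\qquad \psi_4\coloneqq\chi^{w_4}.
\]
These are functions on the three-dimensional quotient torus $T$ whose character lattice is $\ker\xi$.
Let $J\subseteq\{1,2,3\}$ be the set of those $i$ such that $\xi(w_{ij})<0$ for some $j$.
Up to monomial factors, the initial form of $F_i$ is $\psi_i$ for $i\in J$, and $\psi_i-t_i$ for $i\notin J$.

Let $W\subseteq T$ be the common zero set of the $\psi_i$ with $i\in J$.
It is a finite union of sets of the form
\[
\{\chi^{w_{ij_i}}=-1\text{ for all }i\in J\}.
\]
If the vectors $w_{ij_i}$ with $i\in J$ are linearly independent, then such a set has dimension $3-|J|$.
Suppose that they are dependent.
Up to scaling, the only linear relation between $v_1,v_2,v_3$ is $v_3=v_1+v_2$.
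Hence $J=\{1,2,3\}$ and $w_{3j_3}=w_{1j_1}+w_{2j_2}$.
The set is then empty, because $(-1)(-1)\ne-1$.
Thus $\dim W\le3-|J|$ in all cases, and the map $(\psi_i)_{i\notin J}\colon W\to\bC^{4-|J|}$ is not dominant.
So the initial forms have no common zero for general $t$.

By Theorem~\ref{thm-Bernstein} and the additivity of the mixed volume,
\[
N(n)=\sum_{j_1,j_2,j_3\in I_n}\big|\det(w_{1j_1},w_{2j_2},w_{3j_3},w_4)\big|.
\]
Write the four vectors as rows, and note that $w_4=n(v_4,\tau v_4)$.
Subtract $\tau$ times the first and second columns from the third and fourth columns, respectively.
With $z_i=j_i-\tau$, the determinant becomes
\[
n\det\begin{pmatrix}1&0&z_1&0\\0&1&0&z_2\\1&1&z_3&z_3\\1&-1&0&0\end{pmatrix}
=n\det\begin{pmatrix}z_3-z_1&z_3-z_2\\-z_1&z_2\end{pmatrix}
=n\,\Delta(z_1,z_2,z_3).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-integral}
We have $\displaystyle\int_{[-1,1]^3}|\Delta|\,dz=\frac{12+33\log3}{10}$.
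\end{lemma}

\begin{proof}
Write $s_+=\max\{s,0\}$.
For real numbers $\alpha\ne0$ and $\beta$, we have
\[
\int_{-1}^1|\alpha z-\beta|\,dz=2|\beta|+\frac{(|\alpha|-|\beta|)_+^2}{|\alpha|}.
\]
We use this to integrate in $z_3$, with $\alpha=z_1+z_2$ and $\beta=2z_1z_2$.
The first term contributes $\int_{[-1,1]^2}4|z_1z_2|\,dz_1dz_2=4$.
The second term is invariant under $(z_1,z_2)\mapsto(z_2,z_1)$ and under $(z_1,z_2)\mapsto(-z_1,-z_2)$.
So its integral is four times the integral over the triangle $|z_2|\le z_1\le1$.
There we substitute $z_1=r$ and $z_2=r\theta$, and obtain
\[
\int_{[-1,1]^3}|\Delta|\,dz=4+4\int_{-1}^1K(\theta)\,d\theta,\qquad
K(\theta)\coloneqq\int_0^1\frac{r^2\,(1+\theta-2r|\theta|)_+^2}{1+\theta}\,dr.
\]

If $-1/3\le\theta\le1$, then $1+\theta\ge2|\theta|$. Hence
\[
K(\theta)=\frac{1+\theta}3-|\theta|+\frac{4\theta^2}{5(1+\theta)},
\]
and
\[
\int_{-1/3}^1K(\theta)\,d\theta=\frac{16}{27}-\frac59+\frac45\Big(\log3-\frac89\Big)=\frac45\log3-\frac{91}{135}.
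\]
If $\theta=-s$ with $1/3\le s<1$, then the integrand is supported on $0\le r\le r_0\coloneqq(1-s)/(2s)$. Hence
\[
K(-s)=\frac{(1-s)\,r_0^3}{30}=\frac{(1-s)^4}{240\,s^3},
\]
and
\[
\int_{1/3}^1K(-s)\,ds=\frac1{240}\Big(6\log3-\frac{56}9\Big)=\frac1{40}\log3-\frac7{270}.
\]
Adding the two parts gives $\int_{-1}^1K(\theta)\,d\theta=\frac{33}{40}\log3-\frac7{10}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
The points $(j_1-\tau,j_2-\tau,j_3-\tau)/n$ are the centers of the $n^3$ congruent cubes subdividing $[-\frac12,\frac12]^3$.
The function $|\Delta|$ is Lipschitz on this cube and homogeneous of degree two.
Thus Lemmas~\ref{lem-sum} and \ref{lem-integral} give
\begin{equation}\label{eq-N}
N(n)=n^6\int_{[-1/2,1/2]^3}|\Delta|\,dz+O(n^5)=\frac{12+33\log3}{320}\,n^6+O(n^5).
\end{equation}

To bound $E(n)$, take
\[
A=[x_1]+[x_2]+[q_1]+[q_2],\qquad M_n\coloneqq[x_1]+[x_2]+n[q_1]+n[q_2].
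\]
By \eqref{eq-pencil}, we have $A\preceq M_n$ and $A_n\preceq2M_n$.
We also have $[a_i\circ g^j]\preceq M_n$ for $1\le i\le4$ and $j\in I_n$, since the entries of $v_i$ lie in $\{0,\pm1\}$.
It follows that $B_n\preceq4nM_n$ and $L_n\preceq7nM_n$.
As $(M_n^4)_S=24n^2$, we obtain
\[
E(n)\le3\,(7n)^3\,(M_n^4)_S=O(n^5).
\]
Moreover, $(A^3\cdot L_n)_S=O(n^2)$, so $h$ has zero entropy by Proposition~\ref{prop-comparison}(1).

The formula for $\deg_4(h^n;H)$ now follows from \eqref{eq-N} and Proposition~\ref{prop-comparison}(2).
The number $\nu(H)$ is a positive integer because $H$ is Cartier, nef and big.
Finally, $\log3$ is transcendental by the Hermite--Lindemann theorem.
This completes the proof.
\end{proof}

\end{document}
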